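# A Lindström theorem for branching automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bedon proved that the languages of finite N-free posets accepted by branching automata are closed under complement and are captured by a decidable logic, P-MSO. We prove a converse. Extend monadic second-order logic with an arbitrary language $L$, parallel iteration and a few basic closure operations. Satisfiability is then decidable if and only if $L$ is accepted by a branching automaton. Hence P-MSO is the largest decidable logic closed under parallel iteration. The main step is arithmetical: from any relation that is not semi-linear, bounded quantifiers and three Kleene stars give an existential definition of multiplication. We also determine which languages can be added to P-MSO when parallel iteration is not required, and we obtain a maximality theorem for counting MSO on graphs of bounded treewidth.

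## 1. Introduction

Regular languages of words have equivalent descriptions by automata, rational expressions and monadic second-order (MSO) logic. They also cannot be extended without losing decidability or closure properties. Zetzsche, Kuske and Lohrey [22] showed that Boolean operations and rational transductions generate the whole arithmetical hierarchy from any non-regular language. Bojańczyk, Kelmendi, Stefański and Zetzsche [4] obtained a counterpart for infinite words, and Bès [2] proved that every proper extension of MSO on finite words by a cardinality relation is undecidable. Like Lindström's theorems for first-order logic [12], these results show that a formalism is determined by its good properties.

For fork-join concurrency, words are replaced by N-free posets, and Kleene automata by the branching automata of Lodaya and Weil [13, 14]. When the width of the posets is bounded, the equivalences with finite algebras and with MSO survive [14, 11]. For unbounded width both fail, since a branching automaton can compare the numbers of concurrent threads of two kinds. Bedon [1] showed that the accepted languages are nevertheless closed under complement, and that they are the languages of a decidable logic, P-MSO, which adds Presburger constraints to MSO.

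So MSO is not maximal on N-free posets, and an infinite syntactic algebra does not imply undecidability. This raises the question of how far one can go beyond P-MSO. We answer it with the following results:

- P-MSO is the largest decidable logic on finite N-free posets that is closed under parallel iteration (Theorem 3.2).
- Without parallel iteration, a language can be added to P-MSO exactly when it has finite index, in a suitable sense, and its counting constraints have a decidable bounded arithmetic (Theorem 5.1).
- Every proper expansion of Presburger arithmetic whose definable sets are closed under Kleene star defines multiplication (Theorem 6.1).

The third result is a converse to the theorem of Ginsburg–Spanier and Eilenberg–Schützenberger [9, 8] that the rational subsets of $\mathbb N^k$ form a Boolean algebra, on which [1] rests. Its proof combines a theorem of Michaux and Villemaire with a convexity argument. The undecidability half of the second result adapts the idea, used in [22] and [2], of defining a syntactic equivalence inside the logic.

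Sections 2 and 3 give the definitions and the main theorem. Section 4 introduces the automata used for all decidability statements. Sections 5 and 6 treat extensions without and with parallel iteration. Section 7 considers a stronger form of relativization, on posets and on graphs.

## 2. Notation and basic definitions

Posets are finite, labeled by a finite alphabet, and taken up to isomorphism. The *parallel product* $P\parallel P'$ is the disjoint union. The *sequential product* $PP'$ is the disjoint union with all of $P$ below all of $P'$. The posets generated from the letters of $A$ by these products are the nonempty N-free posets, and they form the set $SP^+(A)$. A *language* is a subset of some $SP^+(A)$. A poset is *parallel* if it is a parallel product of two nonempty posets, and *sequential* otherwise.

Maximal factorizations associate a unique tree $T(P)$ with each $P\in SP^+(A)$. Its nodes have three *kinds*: leaves, which are the elements of $P$; series nodes, whose children are ordered; and parallel nodes, whose children are unordered. An inner node has at least two children, none of its own kind.

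A *morphism* $SP^+(B)\to SP^+(A)$ is a map preserving both products. It is a *relabeling* if it sends letters to letters. A *context* $C$ is an N-free poset with one distinguished element $\circ$, the hole, and $C[P]$ results from substituting $P$ for the hole. The context is *parallel* if the hole is a child of a parallel node. The *residual* of $L$ by $C$ is $C^{-1}L=\{P: C[P]\in L\}$.

For a nonempty $Z\subseteq P$, let $T_Z$ be the smallest connected part of $T(P)$ containing $Z$. We call $Z$ a *fragment* if no node of $T_Z$ has exactly one child in $T_Z$. In that case $T_Z$ is the tree of the poset induced by $Z$.

**Example 2.1.** In a word or an antichain, every nonempty subset is a fragment. In $a\parallel(b(c\parallel d))$, the set $\{a,c,d\}$ is not a fragment: keeping only these elements would merge two successive forks.

Let $\square\notin A$. The *padding* $\mathrm{Pad}(L)$ of $L\subseteq SP^+(A)$ is the set of posets over $A\cup\{\square\}$ in which the elements not labeled $\square$ form a fragment that belongs to $L$. On words this is the addition of a neutral letter. Conversely, the *erasure* of $K\subseteq SP^+(A\cup\{\square\})$ is
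$$\mathrm{Er}(K)=\{P\in SP^+(A): K\cap \mathrm{Pad}(\{P\})\neq\emptyset\}.$$

For $D\subseteq\mathbb N^k$, we write $D^*$ for the submonoid generated by $D$. A set is *semi-linear* if it is a finite union of sets $c+D^*$ with $D$ finite. Equivalently, and effectively, it is first-order definable in $(\mathbb N,+)$ [9].

Let $\mathcal R$ be a finite set of relations on $\mathbb N$. A *term* is an affine form with coefficients in $\mathbb N$. *Bounded formulas over $\mathcal R$* are built from atoms $t=t'$ and $R(t_1,\dots,t_k)$, with $R\in\mathcal R$, using Boolean connectives and quantifiers $\exists y\le t$, where $y$ does not occur in $t$. The relations they define form the class $\Delta(\mathcal R)$. If all members of $\mathcal R$ are semi-linear, in particular if $\mathcal R=\emptyset$, then $\Delta(\mathcal R)$ is the class of semi-linear sets.

## 3. Rational languages and logics

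### 3.1 Rational languages

Write $L\circ_\xi L'$ for the language obtained from $L'$ by replacing each occurrence of the letter $\xi$, independently, by a member of $L$. Let $L^{*\xi}$ be the least language $Y$ containing $\xi$ and $Y\circ_\xi L$. The *rational* languages are generated from the empty language and the letters by union, the two products, sequential iteration, $\circ_\xi$ and $^{*\xi}$. The last operation is allowed only when every occurrence of $\xi$ in a member of $L$ is incomparable with some other element. A special case is *parallel iteration*:
$$L^\oplus=\{P_1\parallel\dots\parallel P_n: n\ge1,\ P_i\in L\}=L\circ_\xi(L\parallel\xi)^{*\xi}.$$

A *branching automaton* has finitely many states, some initial and some final. It has finitely many transitions $(p,a,q)$, forks $(p,\{p_1,\dots,p_n\})$ and joins $(\{q_1,\dots,q_n\},q)$, where the braces denote multisets and $n\ge2$. The relation $p\xRightarrow{P}q$ is generated by three rules:

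- a transition $(p,a,q)$ gives $p\xRightarrow{a}q$;
- $p\xRightarrow{P}r$ and $r\xRightarrow{P'}q$ give $p\xRightarrow{PP'}q$;
- a fork and a join as above, with $p_i\xRightarrow{P_i}q_i$ for all $i$, give $p\xRightarrow{P_1\parallel\dots\parallel P_n}q$.

A poset $P$ is accepted if $p\xRightarrow{P}q$ for some initial $p$ and final $q$.

MSO formulas use the order and the labels. P-MSO adds a quantifier that imposes a Presburger condition on the numbers of parallel components, of a factor of the poset, that satisfy given formulas. We need only the following property of it.

**Theorem 3.1** (Lodaya and Weil [13], Bedon [1]). *Rational expressions, branching automata and P-MSO sentences define the same languages, and the translations are effective.*

### 3.2 Logics

The *basic operations* on languages are:

- union and complement;
- direct images under relabelings;
- inverse images under morphisms, and residuals;
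- padding.

A *logic* is a class of languages that contains the MSO-definable ones and is closed under the basic operations. The first two items correspond to connectives and to set quantifiers. The third is the usual requirement on a variety of languages. The last is Lindström's requirement of relativization, weakened so that it applies to fragments only.

Fix $L\subseteq SP^+(A)$. Let $\mathrm{MSO}(L)$ be the set of expressions built by basic operations from MSO sentences and a constant for $L$. Define $\text{P-MSO}(L)$ in the same way from P-MSO sentences. Define $\mathrm{MSO}^\oplus(L)$ as $\mathrm{MSO}(L)$ with $^\oplus$ as a further operation. An expression is *satisfiable* if its language is nonempty, and *valid* if the complement of its language is empty.

These expressions include MSO with an additional predicate $L((Y_a)_{a\in A})$. This predicate says that the sets $Y_a$ are pairwise disjoint and that their union, with $Y_a$ labeled $a$, is a fragment belonging to $L$. Apart from disjointness, it is an inverse image of $\mathrm{Pad}(L)$ under a relabeling. The usual encoding of variables in the alphabet therefore translates such formulas into $\mathrm{MSO}(L)$.

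Our main result is the following.

**Theorem 3.2.** *The rational languages form a logic that is effectively closed under the basic operations, parallel iteration and erasure. Moreover, for every language $L$ the following are equivalent:*

1. *$L$ is rational;*
2. *satisfiability is decidable for $\mathrm{MSO}^\oplus(L)$;*
3. *the valid expressions of $\mathrm{MSO}^\oplus(L)$ are recursively enumerable;*
4. *$\mathrm{Er}(K)$ is recursive for every language $K$ defined in $\mathrm{MSO}^\oplus(L)$.*

Applying the theorem to each member of a class gives the following statement.

**Corollary 3.3.** *Let $\mathcal C$ be a logic closed under parallel iteration. Assume one of the following:*

- *the members of $\mathcal C$ have finite descriptions for which the translation from MSO and the operations are computable, and emptiness is decidable;*
- *$\mathcal C$ is closed under erasure and contains only recursive languages.*

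*Then every language of $\mathcal C$ is P-MSO definable. If $\mathcal C$ is also closed under all rational operations, it is exactly the class of rational languages.*

Call a set of expressions *wild* if the halting problem many-one reduces to its satisfiability problem and one of its languages has a non-recursive erasure. We shall show that $\mathrm{MSO}^\oplus(L)$ is wild whenever $L$ is not rational. The proof of Theorem 3.2 is completed in Section 6.4.

## 4. Counting automata

We use a variant of the Presburger tree automata of [7, 19] in which the class of constraints is a parameter, as in [3].

An *$\mathcal R$-automaton* over $A$ has a finite set $Q$ of states and a set $F\subseteq Q$ of final states. Each state $q$ comes with a set $A_q\subseteq A$, a regular word language $K_q$ over $Q$, and a relation $D_q\subseteq\mathbb N^Q$ in $\Delta(\mathcal R)$. A *run* on $P$ assigns states to the nodes of $T(P)$. A node may receive $q$ in the following cases:

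- it is a leaf and its label is in $A_q$;
- it is a series node and the states of its children spell a word of $K_q$;
- it is a parallel node and the vector counting the states of its children is in $D_q$.

The run is accepting if the root receives a final state. The automaton is *deterministic* if every poset has exactly one run.

**Proposition 4.1.** *The languages of $\mathcal R$-automata are closed under the basic operations. If satisfiability of bounded formulas over $\mathcal R$ is decidable, then the constructions are effective and emptiness is decidable.*

*Proof.* Union is obtained by disjoint union of automata, and direct images by relabeling the sets $A_q$.

*Complement.* Assign to each node the set of states it can receive in a run on its subtree. At a series node, whether $q$ belongs to this set is a regular condition on the sets assigned to the children. At a parallel node, let $m_X$ be the number of children assigned $X\subseteq Q$. Then $q$ belongs to the set if and only if there are numbers $m_{X,p}\le m_X$, for $p\in X$, with
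$$\sum_{p\in X}m_{X,p}=m_X\ \text{ for all }X,\qquad \Big(\sum_{X\ni p}m_{X,p}\Big)_{p\in Q}\in D_q .$$
This is a bounded formula. We thus obtain a deterministic automaton, which is complemented by exchanging final and non-final states.

From now on the given automaton is deterministic. New states are forbidden at children unless stated otherwise.

*Inverse image under $\varphi:SP^+(B)\to SP^+(A)$.* The tree of $\varphi(P)$ is obtained by replacing each leaf $b$ by $T(\varphi(b))$, and merging the root of the latter with its parent when they have the same kind. Take $Q\sqcup B$ as the set of states. A leaf labeled $b$ receives $b$, and inner nodes receive states of $Q$. At a series node, a child $b$ stands for the word of states of the maximal sequential factors of $\varphi(b)$. At a parallel node, it stands for the vector of states of the parallel components of $\varphi(b)$. The new constraints are inverse images of $K_q$ under a word morphism and of $D_q$ under a linear map. The final states are those of $F$ and the letters $b$ such that $\varphi(b)$ is accepted.

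*Residual by $C$.* Suppose that the root of $T(P)$ is a series node whose children have the word of states $w$. In $T(C[P])$ their parent sees a word $uwv$, where $u,v$ depend only on $C$, and the state of this parent determines acceptance. So acceptance of $C[P]$ is a regular condition on $w$. For a parallel root with vector $x$, the parent sees $x+c$ for a fixed $c$, and acceptance is a condition of $\Delta(\mathcal R)$ on $x$. Add a new state $f$, the only final one, with these two constraints and $A_f=\{a:C[a]\text{ is accepted}\}$.

*Padding.* Add states $\bot$ and $\top$. A leaf labeled $\square$, and an inner node whose children all have state $\bot$, receive $\bot$. An inner node may receive $q\in Q$ if, after discarding children in state $\bot$, at least two children remain, all have states in $Q$, and they satisfy the old constraint. It may receive $\top$ if exactly one child is not in state $\bot$, and that child has its state in $F\cup\{\top\}$. The final states are $F\cup\{\top\}$. In an accepting run the nodes with states in $Q$ form the tree of the required fragment.

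These constructions only require evaluating bounded formulas at given arguments, so they are effective under the hypothesis. For emptiness, compute by saturation the pairs (state, kind) that occur at roots of runs. Each step asks whether $K_q$ or $D_q$ is satisfied by at least two children, of permitted kinds, taken from the pairs already found. This is an emptiness test for a regular language or a satisfiability test for a bounded formula. ∎

**Proposition 4.2.** *The $\emptyset$-automata accept exactly the rational languages, effectively. These languages are effectively closed under erasure.*

*Proof.* Given a branching automaton, take its pairs of states as states, the final ones being the pairs (initial, final). Let $A_{(p,q)}$ be the set of labels of transitions from $p$ to $q$. Let $K_{(p,q)}$ consist of the words $(p,r_1)(r_1,r_2)\cdots(r_n,q)$. Let $D_{(p,q)}$ consist of the multisets derivable from $(p,q)$ by the rules
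$$(r,s)\to(r_1,s_1)\cdots(r_n,s_n),$$
where $(r,\{r_1,\dots,r_n\})$ is a fork and $(\{s_1,\dots,s_n\},s)$ is a join. These are essentially the sets $\mathcal F_{p,q}$ of [1], and they are effectively semi-linear by Parikh's theorem [17]. By induction, the root of $T(P)$ can receive $(p,q)$ if and only if $p\xRightarrow{P}q$.

Conversely, take an $\emptyset$-automaton and a new letter $\xi_q$ for each state. Let $S_q$ be the union of $A_q$ and the language obtained from the words of length at least two in $K_q$ by substituting $A_r\cup\{\xi_r\}$ for each state $r$. Let $E_q$ be obtained from the antichains of size at least two with vector in $D_q$ by substituting $S_r$ for each $r$. These languages are rational, and each $E_q$ contains only parallel posets.

The least solution of the system $(\xi_q=E_q)_{q\in Q}$ assigns to $\xi_q$ the parallel posets whose root can receive $q$. Solve the system by eliminating one variable at a time. The least solution of $\xi=E$ consists of the members of $E^{*\xi}$ without $\xi$. The iteration is allowed because $E$ contains only parallel posets, and excluding $\xi$ amounts to deleting transitions of a branching automaton. Substituting the result in the other equations preserves the property that all their posets are parallel. So the solution is rational. Substituting it in $\bigcup_{q\in F}(S_q\cup\{\xi_q\})$ gives the accepted language.

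For erasure, we may assume that a state determines the kind of its node, and that the constraints allow only lists of at least two children of permitted kinds. Compute the set $Q_\square$ of states reachable on posets labeled entirely by $\square$. Remove $\square$ from the sets $A_q$. Relax $K_q$ and $D_q$ by allowing children with states in $Q_\square$ to be omitted, which preserves regularity and semi-linearity. Finally, repeatedly declare $q$ final if it occurs in an allowed list of children for a final state, with all other children in $Q_\square$. The new automaton accepts the erasure. ∎

Together with Theorem 3.1, these propositions prove the first sentence of Theorem 3.2. They also show that condition 1 implies conditions 2, 3 and 4.

## 5. The decidable extensions of P-MSO

Fix $L\subseteq SP^+(A)$. A context is *admissible* for $P$ unless both the context and $P$ are parallel. Write $P\approx P'$ if $P$ and $P'$ are both sequential or both parallel, and
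$$C[P]\in L\iff C[P']\in L\qquad\text{for every admissible context }C.$$
The number of classes of $\approx$ is the *index* of $L$. For instance, $(a\parallel b)^\oplus$ has finite index, although its syntactic algebra is infinite.

Suppose that the set $S$ of classes is finite, and choose a representative $R_t$ of each class $t$. For $s\in S$, let $D_s\subseteq\mathbb N^S$ consist of the vectors $v$ such that:

- $v$ is supported on sequential classes and has sum at least two;
- the parallel product of $v_t$ copies of $R_t$, over all $t$, lies in $s$.

Put $\mathcal R_L=\{D_s:s\in S\}$. In this section we prove the following criterion.

**Theorem 5.1.** *Satisfiability is decidable for $\text{P-MSO}(L)$ if and only if $L$ has finite index and satisfiability is decidable for bounded formulas over $\mathcal R_L$.*

### 5.1 Languages of infinite index

**Proposition 5.2.** *If $L$ has infinite index, then $\mathrm{MSO}(L)$ is wild.*

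*Proof.* We give fixed formulas that define every nonempty finite directed graph in a suitable poset.

Let $G$ be a directed graph on $\{1,\dots,n\}$. Choose pairwise inequivalent posets $P_1,\dots,P_n$, none a letter, that are all sequential or all parallel. Choose a finite nonempty set $\Gamma$ of admissible contexts that separates any two of them. Let $i_1,\dots,i_r$ be the list $1,\dots,n$, followed by the source and the target of each edge in turn. Put
$$W=P_{i_1}\,x_1\,P_{i_2}\,x_2\cdots P_{i_r}\,x_r,$$
where the $x_j$ are single elements, called markers.

We now build one context containing all members of $\Gamma$. Following the path from the hole to the root, write $C\in\Gamma$ as $C_t[\cdots C_1[C_0]\cdots]$, where $t=t(C)\ge0$ and:

- for odd $j$, $C_j=U_j\parallel\circ$ with $U_j$ nonempty;
- for even $j$, $C_j=U_j\cdot\circ\cdot V_j$, where $U_j$ and $V_j$ may both be empty only if $j=0$.

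The context $C$ is parallel exactly when $C_0=\circ$ and $t\ge1$. Let $m$ be the largest $t(C)$. For $j\le m$, form $H_j$ by putting together the level $j$ side posets of all $C$ with $t(C)\ge j$. They are put in parallel with the hole if $j$ is odd, and in sequence on their own side of the hole if $j$ is even. Consider the poset
$$P=H_m[\cdots H_1[H_0[W]]\cdots].$$
Its tree has one node $\nu_j$ for each level $j$, and $\nu_0$ is a series node. Let $Y_C\subseteq P$ be the set of elements contributed by $C$.

If $B$ is a copy of $P_i$ in $W$, then $Y_C\cup B$ induces $C[P_i]$. This set is also a fragment. Indeed, it is a union of complete subtrees hanging from $\nu_0,\dots,\nu_t$, and it meets at least two children of each $\nu_j$ with $1\le j\le t$. It meets at least two children of $\nu_0$ unless $C_0=\circ$ and $P_i$ is parallel. In that case admissibility forces $t=0$, and the set is a single complete subtree.

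Use as set parameters $W$, the set $N$ of markers, the set $V$ of the first $n$ markers, and the set $J$ of markers following sources of edges in the list. For $x\in N$, the copy preceding $x$ is
$$B(x)=\{y\in W\setminus N: y<x\text{ and no }z\in N\text{ satisfies }y<z<x\}.$$
Let $B_a(x)$ be its part labeled $a$. Let $E(x,x')$ say that, for all sets $(Y_a)_{a\in A}$ disjoint from $W$,
$$L\big((Y_a\cup B_a(x))_{a}\big)\iff L\big((Y_a\cup B_a(x'))_{a}\big).$$
If $i_j=i_{j'}$, then for $x=x_j$ and $x'=x_{j'}$ the two sets span isomorphic labeled parts of $T(P)$, whatever the sets $Y_a$ are. So $E(x_j,x_{j'})$ holds. If $i_j\ne i_{j'}$, some $Y_C$ refutes it.

Hence $G$ is isomorphic to the following graph on $V$. There is an edge from $x$ to $x'$ when $E(x,z)$ and $E(x',z')$ hold for some $z\in J$ and the next marker $z'$.

For arbitrary posets and parameters with $V\neq\emptyset$, the same formulas still define some finite graph. So every MSO formula about graphs translates effectively into $\mathrm{MSO}(L)$, and it has a finite model if and only if its translation is satisfiable. Trakhtenbrot's theorem [20] gives the reduction from the halting problem.

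Finally, fix a recursively enumerable, non-recursive set $X$ of positive integers. There is an MSO formula $\theta(U)$ on graphs for which the possible sizes of $U$ in finite models are exactly the members of $X$. It describes a grid carrying an accepting computation of a machine for $X$, with $U$ marking the unary input. Translate $\theta$ and quantify the parameters existentially. Relabel the elements of $U$ by $a$ and all others by $\square$, and call the resulting language $K$. If the word $a^\ell$ is in $\mathrm{Er}(K)$, then $\ell\in X$. The converse holds because every nonempty set of markers in $P$ is a fragment inducing a word. So $\mathrm{Er}(K)$ is not recursive. ∎

### 5.2 Languages of finite index

For $v\in\mathbb N^k$, let $\mathbf a^v$ be the antichain with $v_i$ elements labeled $a_i$. The *code* of $R\subseteq\mathbb N^k$ is
$$\langle R\rangle=\{e\parallel\mathbf a^v:v\in R\}.$$
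The extra letter $e$ only serves to represent the zero vector.

**Lemma 5.3.** *From a bounded formula over $\mathcal R$ one can compute an expression for the code of its relation. This expression applies basic operations to MSO sentences, to the codes of the members of $\mathcal R$, and to the code of equality. Moreover, $\langle R^*\rangle$ is obtained from $\langle R\rangle$ and MSO sentences by basic operations and one parallel iteration.*

*Proof.* Boolean operations are taken inside the MSO-definable language $\langle\mathbb N^k\rangle$.

Let $\lambda(x)=c+\sum_jx_jd_j$ be an affine map $\mathbb N^m\to\mathbb N^k$. Define a morphism by $\varphi(e)=e\parallel\mathbf a^c$ and $\varphi(a_j)=\square\parallel\mathbf a^{d_j}$. Then
$$\langle\lambda^{-1}(R)\rangle=\langle\mathbb N^m\rangle\cap\varphi^{-1}(\mathrm{Pad}\langle R\rangle).$$
This handles atoms and substitution of terms.

For $\exists y\le x_1\,R(x_1,\dots,x_k,y)$, take the code of $R(u+y,x_2,\dots,x_k,y)$ and relabel the letters of both $u$ and $y$ by $a_1$. For a general bound $c+\sum_ic_ix_i$, write $y$ as the sum of a constant at most $c$ and, for each $i$, of $c_i$ variables bounded by $x_i$.

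For the star, the residual of $\langle R\rangle$ by $e\parallel\circ$ is $\{\mathbf a^v:0\ne v\in R\}$. Its parallel iteration is $\{\mathbf a^v:0\neq v\in R^*\}$. Restore $e$ by padding, relabeling $\square$ as $e$, and intersecting with $\langle\mathbb N^k\rangle$. Finally add the poset $e$. ∎

The code of equality is rational, so it is defined in $\text{P-MSO}(L)$. It is also defined in $\mathrm{MSO}^\oplus(L)$, since equality is the relation $\{(1,1)\}^*$.

**Lemma 5.4.** *If $L$ has finite index, then $L$ is accepted by an $\mathcal R_L$-automaton, and the code of every member of $\mathcal R_L$ is defined in $\mathrm{MSO}(L)$.*

*Proof.* For nonempty $U$, the contexts $C[U\cdot\circ]$ and $C[\circ\cdot U]$ are admissible for every poset. So $\approx$ is compatible with the sequential product, and $S$ is a finite semigroup. The components of a parallel poset are sequential, so every context is admissible for them. Replacing them one at a time by their representatives therefore preserves the class of the poset.

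Take $S$ as the set of states. Let $A_s=A\cap s$, let $K_s$ be the set of words over $S$ with product $s$, and use the relations $D_s$. The unique run assigns to each node the class of its poset. The trivial context is admissible, so $L$ is a union of classes, which we make final.

If $s$ is a sequential class, $D_s$ is empty. Finitely many non-parallel contexts separate the parallel classes. So a parallel class $s$ is a Boolean combination of residuals of $L$, intersected with the MSO-definable set of parallel posets. Take the inverse image of $s$ under the morphism $a_t\mapsto R_t$. Restrict it to antichains of size at least two whose letters correspond to sequential classes. This gives $\{\mathbf a^v:v\in D_s\}$, and $e$ is restored as in Lemma 5.3. ∎

*Proof of Theorem 5.1.* If $\text{P-MSO}(L)$ has decidable satisfiability, then $L$ has finite index by Proposition 5.2. Lemmas 5.3 and 5.4 then decide satisfiability of bounded formulas over $\mathcal R_L$.

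Conversely, assume the two conditions. By Theorem 3.1, Lemma 5.4 and Propositions 4.1 and 4.2, every expression translates effectively into an $\mathcal R_L$-automaton, whose emptiness is decidable. ∎

**Example 5.5.** Let $V_p$ be the graph of the function sending a positive integer to the largest power of $p$ dividing it. The first-order theory of $(\mathbb N,+,V_p)$ is decidable (see [16]), and $\langle V_p\rangle$ is accepted by a $\{V_p\}$-automaton. By Propositions 4.1 and 4.2, $\text{P-MSO}(\langle V_p\rangle)$ is decidable. It properly extends P-MSO, since $V_p$ is not semi-linear. Parallel iteration therefore cannot be removed from Theorem 3.2.

## 6. Parallel iteration and arithmetic

It remains to show that parallel iteration rules out every extension of the kind seen in Example 5.5. A logic on finite posets gives access to bounded quantifiers only. We must therefore apply stars only to relations defined by bounded formulas.

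**Theorem 6.1.** *Let $R\subseteq\mathbb N^k$ be a relation that is not semi-linear. There are relations*
$$G_1\in\Delta(R),\qquad G_2\in\Delta(G_1^*),\qquad G_3\in\Delta(G_1^*,G_2^*)$$
*such that the graph of multiplication is a projection of a relation of $\Delta(G_3^*)$.*

*In particular, if the definable relations of an expansion of $(\mathbb N,+)$ are closed under $D\mapsto D^*$, then either they are all semi-linear or multiplication is definable.*

The first star produces an unbounded function of sublinear growth. The second produces infinitely many points of a parabola. The third encodes finite sets together with their cardinalities. We use the following result.

**Theorem 6.2** (Michaux and Villemaire [16]). *If $R$ is not semi-linear, then some infinite subset of $\mathbb N$ with unbounded gaps between consecutive elements is first-order definable in $(\mathbb N,+,R)$.*

### 6.1 A sublinear function

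**Lemma 6.3.** *There are $G_1\in\Delta(R)$ and an unbounded function $h:\mathbb N\to\mathbb N$, with graph in $\Delta(G_1^*)$, such that $h(y)\le y$ and $h(y)/y\to0$.*

*Proof.* Call $F\subseteq\mathbb N_{>0}\times\mathbb N$ *steep* if every fiber $\{y:(n,y)\in F\}$ is finite and $y/n$ is unbounded on $F$.

*Case 1: $\Delta(R)$ contains a steep relation $F$.* Put $G_1=F\cup\{(1,1)\}$.

*Case 2: it contains none.* We first show that $\Delta(R)$ is closed under projection. Given $T(\bar x,y)$ in $\Delta(R)$, the relation
$$\Big\{\big(1+\textstyle\sum_ix_i,\ y\big):y\text{ is the least number with }T(\bar x,y)\Big\}$$
is in $\Delta(R)$ and has finite fibers. It is not steep, so there is an integer $c$ for which $\exists y\,T$ is equivalent to $\exists y\le c(1+\sum_i x_i)\,T$.

Thus $\Delta(R)$ contains every relation that is first-order definable in $(\mathbb N,+,R)$. Take the set given by Theorem 6.2, and keep the elements followed by a gap larger than all earlier gaps. This gives a set $Z=\{z_0<z_1<\cdots\}$ in $\Delta(R)$ with $z_{i+1}-z_i\to\infty$.

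The relation $\{(z_{i+1}-z_i,z_{i+1}):i\ge0\}$ is in $\Delta(R)$ and has finite fibers. Hence $z_{i+1}\le c(z_{i+1}-z_i)$ for some constant $c$. So $Z$ grows at least geometrically, and has $O(\log y)$ elements below $y$. Put $G_1=\{1\}\times(Z\cup\{1\})$.

In both cases define
$$h(y)=\min\{n:(n,y)\in G_1^*\}.$$
Since $(1,1)\in G_1$, this function is total and $h(y)\le y$. Its graph is in $\Delta(G_1^*)$. For $(n,m)\in G_1$ with $m\ge1$, division by $m$ gives $h(y)\le ny/m+m$. The ratio $n/m$ can be arbitrarily small, so $h(y)/y\to0$.

It remains to see that $h$ is unbounded. Fix $n$. In Case 1, only finitely many $y$ satisfy $h(y)\le n$, because generators have positive first coordinate and the fibers are finite. In Case 2, only $O((\log y)^n)$ integers below $y$ are sums of at most $n$ elements of $Z\cup\{1\}$. In both cases $h$ exceeds $n$ somewhere. ∎

### 6.2 Points of a parabola

Put $g(y)=(1,y,h(y))$ and $G_2=\{g(y):y\in\mathbb N\}$.

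**Lemma 6.4.** *There is an infinite set $M$ of positive integers such that $G_3=\{(1,s,s^2):s\in M\}$ belongs to $\Delta(G_1^*,G_2^*)$.*

*Proof.* Let $\mathrm{Sq}(s,m)$ say that $s\ge1$ and that, for some $w\le m$,
$$(s,m,w)\in G_2^*\quad\text{and}\quad\forall y\le m\ \big((s,m,w)-g(y)\in G_2^*\to y=s\big).$$
This is expressed by a bounded formula over $G_1^*$ and $G_2^*$.

Suppose that $\mathrm{Sq}(s,m)$ holds. A decomposition of $(s,m,w)$ into generators has exactly $s$ terms. Each term $g(y)$ satisfies $y\le m$ and leaves a remainder in $G_2^*$, so $y=s$. Hence $m=s^2$.

We show that $\mathrm{Sq}(s,s^2)$ holds for infinitely many $s$. For irrational $\varepsilon>0$, the function $y\mapsto h(y)-\varepsilon y$ is injective and tends to $-\infty$. It therefore has a unique maximizer $s=s_\varepsilon$. Since $h$ is unbounded, the maximum tends to infinity as $\varepsilon\to0$. So $s_\varepsilon$ takes infinitely many positive values.

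Suppose that $s\cdot g(s)=\sum_jg(y_j)$. There are $s$ terms, and
$$\sum_j\big(h(y_j)-\varepsilon y_j\big)=s\big(h(s)-\varepsilon s\big).$$
Every term must attain the maximum, so every $y_j$ equals $s$. Thus $w=s\,h(s)\le s^2$ witnesses $\mathrm{Sq}(s,s^2)$. Take $M=\{s:\mathrm{Sq}(s,s^2)\}$. ∎

### 6.3 Finite sets and multiplication

For finite $X\subseteq M$, put $u_X=\sum_{s\in X}(1,s,s^2)$. Call $X$ *rigid* if this is, up to order, the only decomposition of $u_X$ as a sum of elements of $G_3$.

**Lemma 6.5.** *There are rigid sets of every finite size.*

*Proof.* The empty set is rigid. Let $X$ be rigid, and write $u_X=(n,\sigma,\tau)$, so that $\tau\le\sigma^2$. Choose $s\in M$ with $s>4\sigma^2$. Consider a decomposition of $u_{X\cup\{s\}}$ with second coordinates $t_1\ge t_2\ge\cdots$. Then
$$\sum_i t_i=s+\sigma,\qquad\sum_i t_i^2=s^2+\tau .$$
We have $t_1(s+\sigma)\ge\sum_i t_i^2\ge s^2$, so $t_1\ge s-\sigma$. The other $t_i$ therefore have sum at most $2\sigma$, and their squares have sum at most $4\sigma^2$. It follows that
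$$|t_1-s|\,(t_1+s)=|t_1^2-s^2|\le4\sigma^2<s.$$
Hence $t_1=s$. The remaining terms decompose $u_X$, so $X\cup\{s\}$ is rigid. ∎

*Proof of Theorem 6.1.* For triples, write $w\sqsubseteq u$ if both $w$ and $u-w$ belong to $G_3^*$. A quantifier over $w\sqsubseteq u$ is bounded by the coordinates of $u$.

Suppose first that $u=u_X$, with $X$ rigid of size $n$. Subsets of $X$ are rigid too. The triples $w\sqsubseteq u$ are then exactly the $u_Y$ with $Y\subseteq X$. They are pairwise distinct, and $\sqsubseteq$ is inclusion on them. The first coordinate gives the cardinality, and the second coordinate orders the singletons.

Let $i\in_uw$ say that there are $p\sqsubseteq w$ and $q\sqsubseteq u$, with $p_1=1$ and $q_1=i$, such that
$$\forall p'\sqsubseteq u\ \Big(p'_1=1\to\big(p'\sqsubseteq q\leftrightarrow p'_2\le p_2\big)\Big).$$
For $w=u_Y$, this means that the $i$-th element of $X$ lies in $Y$. So $w\mapsto\{i:i\in_uw\}$ is a bijection onto the subsets of $\{1,\dots,n\}$, and the image of $w$ has $w_1$ elements.

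We now use the classical definition of multiplication from sets and cardinalities (see [2]). Let $\mu(x,y,z,u)$ say that one of the following holds:

- $x=z=0$;
- $x\ge1$, and there is $w\sqsubseteq u$ with $w_1=y$ such that the set $\{0\}\cup\{i:i\in_uw\}$ has maximum $z$ and its consecutive elements differ by $x$.

This is a bounded formula over $G_3^*$. For $u=u_X$ and $z\le n$, it holds exactly when $z=xy$.

For other values of $u$ the formula may be wrong, so we make it check itself. Let $\mu^+(x,y,z,u)$ be the conjunction of $\mu(x,y,z,u)$ with
$$\forall z'\le z\ \big(\mu(x,0,z',u)\to z'=0\big),$$
$$\forall y'<y\ \forall z'\le z\ \big(\mu(x,y'+1,z',u)\to z'\ge x\wedge\mu(x,y',z'-x,u)\big).$$
For any $u$, these conditions imply, by induction on $y'\le y$, that $\mu(x,y',z',u)$ with $z'\le z$ forces $z'=xy'$. So $\mu^+$ implies $z=xy$. Conversely, if $z=xy$, then $\mu^+(x,y,z,u_X)$ holds for every rigid $X$ with $|X|\ge z$. By Lemma 6.5,
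$$z=xy\iff\exists u\ \mu^+(x,y,z,u).\qquad∎$$

### 6.4 Proof of Theorem 3.2

Section 4 proved the first sentence of the theorem and the implications from condition 1. If $\mathrm{MSO}^\oplus(L)$ is wild, conditions 2 and 4 fail by definition. Condition 3 fails too, since the complement of the halting problem reduces to validity. So let $L$ be non-rational, and let us show that $\mathrm{MSO}^\oplus(L)$ is wild.

If $L$ has infinite index, this follows from Proposition 5.2.

Suppose that $L$ has finite index. Some $R\in\mathcal R_L$ is not semi-linear, since otherwise $L$ would be rational by Lemma 5.4 and Proposition 4.2. Apply Theorem 6.1 to $R$. By Lemmas 5.3 and 5.4, $\langle G_3^*\rangle$ is defined in $\mathrm{MSO}^\oplus(L)$. Every bounded formula over $G_3^*$ thus translates effectively into an expression for its code.

Let $X$ be the halting problem, viewed as a set of positive integers. Every recursively enumerable set is defined existentially by a conjunction of equations using addition, multiplication and constants [15]. Replacing multiplication by $\mu^+$, we obtain a bounded formula $T(x_1,\dots,x_m)$ over $G_3^*$ whose projection on the first coordinate is $X$.

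Then $n\in X$ if and only if the expression for $T\wedge x_1=n$ is satisfiable. Moreover, relabel every letter of $\langle T\rangle$ other than $a_1$ by $\square$. The erasure of the resulting language is the set of antichains of $a_1$'s with size in $X$, which is not recursive. ∎

**Remark 6.6.** Without parallel iteration there is no largest decidable logic. By Example 5.5, each of $\langle V_2\rangle$ and $\langle V_3\rangle$ can be added to P-MSO. But multiplication is first-order definable in $(\mathbb N,+,V_2,V_3)$ [21]. Put such a definition in prenex form and bound its quantifiers by new variables $u_1,u_2,\dots$. For each $n$, choosing these bounds large enough, from the outermost inwards, makes the formula correct for $x,y,z\le n$. The construction of $\mu^+$ and Lemma 5.3 then show that P-MSO with both languages is undecidable.

## 7. Another notion of relativization

Padding relativizes a language to fragments only. If arbitrary substructures are allowed, the largest decidable logic becomes smaller, and parallel iteration is no longer needed to identify it. This version also makes sense for graphs.

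A language of posets is *recognizable* if it is a union of classes of a congruence of finite index for the two products. Graphs are finite and simple, and MSO quantifies over sets of vertices and edges. *Counting MSO* can also test cardinalities modulo constants.

**Theorem 7.1.**

1. *Let $L\subseteq SP^+(A)$. Extend MSO with the predicate $L((Y_a)_{a\in A})$, without the fragment condition. Satisfiability over finite N-free posets is decidable if and only if $L$ is recognizable.*
2. *Let $L$ be an isomorphism-closed class of graphs of bounded treewidth. Extend MSO with the predicate "$Z$ is a subgraph belonging to $L$". Satisfiability over graphs of treewidth at most $t$ is decidable for every $t$ if and only if $L$ is definable in counting MSO.*

*Proof.* (1) Suppose that $L$ is recognized by a finite algebra. Adjoin an element that is neutral for both products, and send $\square$ to it. This shows that the new predicate is recognizable, as are the atomic MSO formulas. Products and power sets of finite algebras handle connectives and quantifiers effectively, and emptiness is decidable.

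If $L$ is not recognizable, infinitely many posets are pairwise separated by contexts. The proof of Proposition 5.2 applies to them, because admissibility was used there only to check the fragment condition.

(2) If $L$ is definable in counting MSO, then so is the new predicate. Satisfiability of counting MSO is decidable on graphs of treewidth at most $t$ [6].

For the converse, an *$m$-interface graph* is a graph in which some vertices carry distinct names from $\{1,\dots,m\}$. Such graphs are glued by identifying vertices with the same name. A graph $C$ *separates* $P$ and $P'$ if gluing it to exactly one of them gives a member of $L$. Bojańczyk and Pilipczuk [5] proved that a class of bounded treewidth is definable in counting MSO whenever, for each $m$, inseparability has finitely many classes.

Let $L$ have treewidth at most $k$ and be undefinable. For some $m$, there are infinitely many pairwise separated $m$-interface graphs $P_i$. All but at most one are subgraphs of members of $L$, and we discard the exception. They then have treewidth at most $k$, as do the graphs separating them. Passing to an infinite subfamily, we may assume that they use the same names and have the same edges between named vertices.

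Given a directed graph $G$, form the list $i_1,\dots,i_r$ as in Proposition 5.2. Glue together copies of $P_{i_1},\dots,P_{i_r}$ and finitely many graphs separating $P_1,\dots,P_n$. Add a marker $x_j$ adjacent to all unnamed vertices of the $j$-th copy. For each edge of $G$, join the two corresponding markers.

After deleting the named vertices, each connected component contains at most two markers. Deleting those leaves a graph of treewidth at most $k$. So the whole graph has treewidth at most $k+m+2$.

Take the markers and the common interface part of the $P_i$ as parameters. The copy $B(x)$ attached to a marker $x$ is then MSO-definable. Let $W$ consist of the markers, the unnamed vertices of the copies, and all edges incident with these vertices. Let $E(x,x')$ say that, for every set $Y$ disjoint from $W$, the set $Y\cup B(x)$ satisfies the new predicate if and only if $Y\cup B(x')$ does.

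As before, $E(x_j,x_{j'})$ holds exactly when $i_j=i_{j'}$. So $G$ is defined by fixed formulas, with adjacency of markers in place of succession. Satisfiability is therefore undecidable for $t=k+m+2$. ∎

## 8. Conclusion

The expressive power of branching automata is determined by decidability and closure properties alone. The two products contribute differently. Decidability by itself forces a finite amount of information to pass through a sequential product. It leaves room for many kinds of counting at a parallel product, and closure under parallel iteration reduces these to semi-linear constraints.

We have shown that parallel iteration is a necessary hypothesis, but we do not claim that each basic operation is. In particular, we leave open how far padding can be weakened. We also do not know whether one star always suffices in Theorem 6.1, or whether Theorem 3.2 has a counterpart for infinite N-free posets.

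Presburger arithmetic with a star operator has been studied for its algorithmic properties by Piskac and Kuncak [18], and by Haase and Zetzsche [10]. Theorem 6.1 concerns the star of a whole relation, without parameters, which preserves semi-linearity. It shows that once this star can be nested with negation and bounded quantifiers, no predicate that increases the expressive power can be added without losing decidability.
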